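\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\def\Rr{{\mathfrak R}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[A short proof of the non-recurrent Core Ingram Conjecture]{A short proof of the Core Ingram Conjecture for non-recurrent critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Core Ingram Conjecture asserts that the slope of a tent map is determined by the topology of the inverse limit of its core. Anu\v{s}i\'c, Bruin and \v{C}in\v{c} established it for non-recurrent critical points. We give a short, elementary proof of their theorem, which compares the length of an arc with the number of different levels at which it folds. Finite and infinite critical orbits are covered by the same argument.
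\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Inverse limits of one-dimensional maps have served as models of attractors since the work of Williams \cite{Wil}, and Barge \& Holte \cite{BaHo} found inverse limits of unimodal maps among the attracting sets of H\'enon maps. It is therefore natural to ask how much of the bonding map can be recovered from the topology of such a space.

For $s\in[1,2]$, consider the \emph{tent map} $T_s(x):=\min\{sx,s(1-x)\}$ on $[0,1]$. Write $c:=1/2$ for its \emph{critical point} and $c_i:=T_s^i(c)$. The critical point is \emph{non-recurrent} if $\inf_{i\ge1}|c_i-c|>0$. The interval $[c_2,c_1]$ is mapped onto itself, and
$$
X_s:=\varprojlim([c_2,c_1],T_s)
$$
is called the \emph{core} of $\varprojlim([0,1],T_s)$.

The \emph{Ingram Conjecture} says that the spaces $\varprojlim([0,1],T_s)$ are pairwise non-homeomorphic. Raines \& \v{S}timac \cite{RaSt} proved it for non-recurrent critical points, and Barge, Bruin \& \v{S}timac \cite{BBS} in general. The argument of \cite{BBS} takes place on the ray starting at $\bar0:=(\ldots,0,0)$, which misses the core when $s<2$. The same statement for the spaces $X_s$ is thus a separate problem, the \emph{Core Ingram Conjecture}. Our aim is a short proof of the main theorem of Anu\v{s}i\'c, Bruin \& \v{C}in\v{c} \cite{ABC}.

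\begin{theorem}\label{CIC}
Let $1\le s<\tilde s\le2$, and suppose that both $T_s$ and $T_{\tilde s}$ have a non-recurrent critical point. Then $X_s$ is not homeomorphic to $X_{\tilde s}$.
\end{theorem}

Say that a point of the inverse limit has \emph{level} $k\ge1$ if its $k$-th coordinate equals $c$. Let $r:=s/(s+1)$ be the positive fixed point of $T_s$, and let $\Rr$ be the arc-component of $(\ldots,r,r)$ in $X_s$. Theorem~\ref{CIC} will be derived from the following estimate.

\begin{theorem}\label{thm:levels}
Let $\sqrt2<s<2$ and $1<\tilde s\le 2$, with both critical points non-recurrent, and let $h:X_s\to X_{\tilde s}$ be a homeomorphism. There are a constant $C$ and arcs $G_n\subset\Rr$, $n\in\N$, of arc-length at most $s^n$, such that at least $n-C$ different levels occur in the interior of $h(G_n)$.
\end{theorem}

An arc of length $L$ in $X_{\tilde s}$ has room for only $\log_{\tilde s}L+O(1)$ levels, and $h$ stretches long arcs by a bounded factor. Hence Theorem~\ref{thm:levels} forces $\tilde s\le s$.

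Before \cite{ABC}, the Core Ingram Conjecture had been proved by Kailhofer \cite{Kail} for periodic critical points, by \v{S}timac \cite{Stim} for finite critical orbits, and by Bruin \& \v{S}timac \cite{FL} for Fibonacci-like maps. For finite critical orbits, Bruin \cite{Br} had earlier shown that homeomorphic inverse limits have rationally related entropies. The proof in \cite{ABC} relies on \cite{Stim} for preperiodic critical points. In the remaining case it starts from \cite[Proposition~3.6]{BBS}, classifies the link-symmetric arcs through $(\ldots,r,r)$, and shows that $h$ carries $\Rr$ to the corresponding arc-component of $X_{\tilde s}$. It then shows that $h$ shifts all levels by a constant, and finally compares kneading sequences. None of these steps is needed here. We do not recover the description of homeomorphisms that they provide, and we say nothing about recurrent critical points.

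We do borrow several ideas. Levels, and the use of approximately symmetric arcs as the feature that a homeomorphism preserves, come from \cite{Kail,Stim,BBS}. The arc-component $\Rr$ and its points $m_i$ are used in \cite{FL,ABC}, and our notion of $\eps$-symmetry is that of \cite{ABC}. Lemma~\ref{lem:sym} takes the place of \cite[Proposition~3.6]{BBS}. We prove it directly by lifting a symmetry one coordinate at a time, in the spirit of recognizability for substitutions \cite{Mos}.

What is new is the way these ideas are combined. We cut $h(G_n)$ at its point of highest level, keep one of the two pieces, and repeat. Each cut uses up a level. Seen in $X_s$, each cut is made at the center of an almost symmetric arc that reaches an endpoint, and we show that $G_n$ can survive $n-C$ cuts of this kind. We never need to know where $h(G_n)$ lies, or which levels it contains.

Section~\ref{sec:pre} contains the notation and the upper bound on the number of levels. Section~\ref{sec:R} deals with symmetric arcs in $\Rr$ and involves a single tent map. Theorem~\ref{thm:levels} is proved in Section~\ref{sec:homeo}, and Theorem~\ref{CIC} in Section~\ref{sec:CIC}. Outside results are quoted only there, for the standard reduction to slopes greater than $\sqrt2$.

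\section{Preliminaries}\label{sec:pre}

\subsection{Tent maps and inverse limits}
Since $T_1$ fixes $c$, the slope $1$ does not occur in Theorem~\ref{CIC}. Throughout, $T=T_s$ has slope $s\in(1,2]$ and
$$
\delta:=\inf_{i\ge1}|c_i-c|>0.
$$
We write $\hat x:=1-x$, so that $T(\hat x)=T(x)$. The closed interval with endpoints $x$ and $y$, in either order, is denoted by $[x,y]$, and $|J|$ is the length of an interval $J$.

The points of $X_s$ are the sequences $x=(\ldots,x_{-1},x_0)$ in $[c_2,c_1]$ with $T(x_{-k-1})=x_{-k}$ for all $k\ge0$. We put $\pi_k(x):=x_{-k}$ and use the metric $\max_{k\ge0}2^{-k}|\pi_k(x)-\pi_k(y)|$. The fibers of $\pi_k$ then have diameter at most $2^{-k}$. The projections of $X_{\tilde s}$ are also denoted by $\pi_k$, and $\tilde\delta$ is the analogue of $\delta$ for $T_{\tilde s}$.

\subsection{Levels and arc-length}

\begin{definition}
A point $x\in X_s$ is a \emph{turning point} of \emph{level} $k\ge1$ if $\pi_k(x)=c$. For an arc $A\subset X_s$, let $\Lambda(A)$ be the number of different levels of turning points in the interior of $A$, that is, in $A$ without its endpoints.
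\end{definition}

The level is unique because $c$ is not periodic. Part (b) of the next lemma is the familiar fact that $T$ is long-branched.

\begin{lemma}\label{lem:arcs}
Let $A\subset X_s$ be an arc and $k\ge0$.
\begin{itemize}
\item[(a)] If no interior point of $A$ has level $>k$, then $\pi_k|_A$ is injective.
\item[(b)] If $A$ contains two points of level $>k$, then $|\pi_k(A)|\ge\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $x\ne y$ lie in $A$ and $\pi_k(x)=\pi_k(y)$. For the first $n>k$ with $\pi_n(x)\ne\pi_n(y)$, these two numbers lie on opposite sides of $c$. Hence some point strictly between $x$ and $y$ has level $n$.

(b) Let $j$ be the lowest level $>k$ that occurs in $A$. Some level $i>j$ occurs too: if both given points have level $j$, then $\pi_j|_A$ is not injective and (a) applies. Thus $\pi_j(A)\supset[c,c_{i-j}]$, an interval of length at least $\delta$. Since $c\notin\pi_l(A)$ for $k<l<j$, the map $T^{j-k}$ is affine and expanding on this interval.
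\end{proof}

By (b) and uniform continuity, an arc contains only finitely many turning points. By (a), $\pi_0$ is monotone between them. So we can define the \emph{arc-length} $\ell(A)$ as the total variation of $\pi_0$ along $A$. It equals $s^k$ times the total variation of $\pi_k$ along $A$, for every $k\ge0$.

\begin{lemma}\label{lem:length}
\begin{itemize}
\item[(a)] $\Lambda(A)\le\log_s(1+\ell(A))+2+1/\delta$ for every arc $A\subset X_s$.
\item[(b)] If $h:X_s\to X_{\tilde s}$ is a homeomorphism, then there is $K$ such that $\ell(h(A))\le K(1+\ell(A))$ and $\ell(A)\le K(1+\ell(h(A)))$ for every arc $A\subset X_s$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:arcs}(b), points of level $>k$ are at least $\delta s^k$ apart in arc-length. Therefore $\Lambda(A)\le k+1+\ell(A)/(\delta s^k)$. Take $k=\lceil\log_s(1+\ell(A))\rceil$.

(b) The diameter of an arc is at most its length. So there is $\theta>0$ such that $h$ maps arcs of length at most $\theta$ to arcs of diameter less than $\tilde\delta$. By Lemma~\ref{lem:arcs} with $k=0$, such an image contains at most one turning point and has length at most $2$. Cutting $A$ into at most $1+\ell(A)/\theta$ arcs of length at most $\theta$ gives the first inequality. For the second, use $h^{-1}$.
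\end{proof}

\section{Symmetric arcs in the arc-component $\Rr$}\label{sec:R}

In this section $\sqrt2<s<2$.

\subsection{Parametrization by arc-length}
Put
$$
m_i:=(c-r)(-s)^i\quad(i\in\Z),\qquad S_k:=[m_{k+1},m_{k+2}]\quad(k\ge0).
$$
The points $m_i$ alternate in sign, and the intervals $S_k$ increase to $\R$. On $[c,c_1]$ we have $T(x)=r-s(x-r)$, so $c_1=r+m_1$ and $c_2=r+m_2$. For $t\in S_k$, the point $r+t(-s)^{-k}$ lies in $[c_2,c_1]$, and it is the image under $T$ of $r+t(-s)^{-k-1}\in[c,c_1]$. Hence there is a unique continuous injection $\gamma:\R\to\Rr$ whose coordinates $\phi_k:=\pi_k\circ\gamma$ satisfy
\begin{equation}\label{eq:phi}
\phi_k(t)=r+t(-s)^{-k}=c+(t-m_k)(-s)^{-k}\qquad\text{for }t\in S_k.
\end{equation}
On $S_n$, $n\ge k$, we have $\phi_k=T^{n-k}\circ\phi_n$. So $\phi_k$ is piecewise linear with slopes $\pm s^{-k}$, and its local extreme values are among the $c_i$, $i\ge1$. We abbreviate $\phi:=\phi_0$.

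Let
$$
e_i:=2m_i-m_{i+2}=(2-s^2)m_i=(\hat c_2-r)(-s)^i
$$
be the mirror image of $m_{i+2}$ in $m_i$. As $0<s^2-2<s$, the point $e_i$ lies strictly between $0$ and $m_{i+1}$. For $i=0$ this says that $r<\hat c_2<c_1$. By \eqref{eq:phi}, $\phi_i(2m_i-t)=1-\phi_i(t)$ for $t\in[m_i,e_i]$ and $i\ge0$. Therefore
\begin{equation}\label{eq:mirror}
\phi_j(2m_i-t)=\phi_j(t)\qquad\text{for }t\in[m_i,e_i]\text{ and }0\le j<i.
\end{equation}

\subsection{$\eps$-symmetry}
Since $r<\hat c_2<c_1$, we can fix $\eps>0$ so small that, with $z:=\hat c_2+5\eps$,
\begin{equation}\label{eq:eps}
10\eps<\delta,\qquad 3\eps<r-c,\qquad z<c_1,\qquad z-r+3\eps<s^2(\hat c_2-r).
\end{equation}

\begin{definition}
A compact interval $W\subset\R$ is \emph{$\eps$-symmetric} with \emph{center} $p$ if there is a decreasing homeomorphism $\tau:W\to W$ such that $\tau(p)=p$ and $|\phi-\phi\circ\tau|<\eps$ on $W$.
\end{definition}

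The next lemma says that such a symmetry comes from the reflection $x\mapsto\hat x$ in a single coordinate. That coordinate cannot go much beyond $\hat c_2$, since its mirror image has to stay in the core.

\begin{lemma}\label{lem:sym}
If $W$ is $\eps$-symmetric with center $p$ and $|W|>5\eps$, then there is $j\ge1$ such that
$$
|\phi_j(p)-c|<3\eps s^{-j}\qquad\text{and}\qquad z\notin\phi_j(W).
$$
\end{lemma}

\begin{proof}
Define $f_k:=s^k(\phi_k-c)$ and $g_k:=f_k\circ\tau$ on $W$. Let $k\ge1$. From $T(x)=c_1-s|x-c|$ we get
\begin{equation}\label{eq:step}
\bigl||f_k|-|g_k|\bigr|=|f_{k-1}-g_{k-1}|.
\end{equation}
Non-recurrence has two consequences at a point $t$ with $|f_k(t)|<\delta$. First, $\phi_k(t)$ is none of the $c_i$, $i \ge 1$, so $f_k$ is strictly monotone near $t$. Second, for $1\le i\le k$ the interval $T^i([c,\phi_k(t)])$ contains $c_i$ and is shorter than $\delta$, so it misses $c$. Thus $T^k$ is affine on $[c,\phi_k(t)]$, and $|f_k(t)|=|\phi(t)-c_k|$. Applying this at both $t$ and $\tau(t)$, we obtain
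\begin{equation}\label{eq:near}
\bigl||f_k|-|g_k|\bigr|\le|\phi-\phi\circ\tau|<\eps\qquad\text{wherever }|f_k|,|g_k|<\delta.
\end{equation}

\textbf{Claim.} If $|f_{k-1}-g_{k-1}|\le5\eps$ on $W$, then $|f_k-g_k|\le5\eps$ on all of $W$, or $|f_k+g_k|\le5\eps$ on all of $W$.

By \eqref{eq:step}, $\bigl||f_k|-|g_k|\bigr|\le5\eps$ on $W$. Wherever one of $|f_k|$, $|g_k|$ is at most $2\eps$, both are at most $7\eps<\delta$, and \eqref{eq:near} applies. Let $E:=\{t\in W:|f_k(t)|\ge2\eps\}$, a finite union of closed intervals and points. It follows that $|f_k|+|g_k|<5\eps$ outside $E$, and that $g_k\ne0$ on $E$. So it suffices to show that $f_kg_k$ has the same sign on all components of $E$.

Let $(t_1,t_2)$ be the gap between two consecutive components. On $[t_1,t_2]$ we have $|f_k|\le2\eps$ and $|g_k|<3\eps$, so both functions are strictly monotone there. Since $|f_k(t_1)|=|f_k(t_2)|=2\eps$, the function $f_k$ changes sign, at $t_0$ say. By \eqref{eq:near}, $|g_k|$ is less than $\eps$ at $t_0$ and greater than $\eps$ at $t_1$ and $t_2$. Hence the monotone function $g_k$ changes sign as well. This proves the Claim.

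The inequality $|f_k-g_k|\le5\eps$ holds on $W$ for $k=0$. It fails once $W\subset S_k$, because then $|f_k-g_k|=|W|$ at the endpoints of $W$, by \eqref{eq:phi}. Let $j\ge1$ be the first index for which it fails. By the Claim, $|f_j+g_j|\le5\eps$ on $W$. At $p$ this gives $|f_j(p)|<3\eps$. Since $g_j\ge s^j(c_2-c)$, it also gives $\phi_j\le\hat c_2+5\eps s^{-j}<z$ on $W$.
\end{proof}

\subsection{Cutting at a center of symmetry}

\begin{definition}
For $a,b\ge1$ of opposite parity, let $J_{a,b}\ni0$ be the closed interval obtained from $[m_a,m_b]$ by removing a piece of length $3\eps$ at each end. A \emph{copy} of $J_{a,b}$ is its image under an isometry $\iota:J_{a,b}\to\R$ with $\phi\circ\iota=\phi$ on $J_{a,b}$.
\end{definition}

\begin{lemma}\label{lem:cut}
The following holds whenever $a+b$ is large enough. Let $W\subset J_{a,b}$ be an $\eps$-symmetric interval with center $p$ that contains an endpoint of $J_{a,b}$. Then $J_{a,b}$ contains a copy of $J_{a-2,b}$ or of $J_{a,b-2}$ (with positive indices) that does not have $p$ in its interior.
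\end{lemma}

\begin{proof}
\textbf{Case I:} $|m_b|\le|e_{a-2}|$, or the same with $a$ and $b$ interchanged.
Assume the former. Then $b<a-1$, so $a-2\ge1$, and $[m_{a-2},m_b]\subset[m_{a-2},e_{a-2}]$. By \eqref{eq:mirror}, the reflection in $m_{a-2}$ maps $J_{a-2,b}$ onto a copy that lies in $[m_a,m_{a-2}]$, at distance at least $3\eps$ from both ends. So $J_{a,b}$ contains two disjoint copies of $J_{a-2,b}$, and one of them misses $p$.

\textbf{Case II:} $|m_b|>|e_{a-2}|$ and $|m_a|>|e_{b-2}|$.
Now $|a-b|$ is bounded in terms of $s$, so both $a$ and $b$ are large. We treat the case $p\le0$, naming the indices so that $m_a<0<m_b$. For $p>0$ the argument is the same, with the order of $\R$ reversed. Put $n:=a-2$, so that
$$
m_{n+2}<m_n<0<e_n<m_b,
$$
see Figure~\ref{fig:cut}. If $p\le m_n+3\eps$, then $J_{n,b}$ itself is the required copy. We assume that $m_n+3\eps<p\le0$ and derive a contradiction.

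\begin{figure}[ht]
\unitlength=10mm
\begin{picture}(13,1.6)(0,0.2)
\thicklines
\put(0.3,1){\line(1,0){12.4}}
\thinlines
\put(0.3,0.85){\line(0,1){0.3}}\put(0,0.45){\small $m_{n+2}$}
\put(5.3,0.85){\line(0,1){0.3}}\put(5.1,0.45){\small $m_n$}
\put(8.1,0.85){\line(0,1){0.3}}\put(8.02,0.45){\small $0$}
\put(10.3,0.85){\line(0,1){0.3}}\put(10.15,0.45){\small $e_n$}
\put(12.7,0.85){\line(0,1){0.3}}\put(12.5,0.45){\small $m_b$}
\put(7.1,1){\circle*{0.12}}\put(7.02,1.3){\small $p$}
\put(9.1,1){\circle*{0.12}}\put(8.95,1.3){\small $z_j$}
\put(1.5,1){\circle*{0.12}}\put(0.75,1.3){\small $2m_n-z_j$}
\end{picture}
\caption{Case II. An interval joining $p$ to either end of $J_{a,b}$ meets a point where $\phi_j=z$.}
\label{fig:cut}
\end{figure}

The interval $W$ contains $[m_{n+2}+3\eps,m_n]$ or $[p,m_b-3\eps]$. In particular $|W|>5\eps$. Take $j$ from Lemma~\ref{lem:sym}. By \eqref{eq:phi},
\begin{equation}\label{eq:either}
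|p-m_j|<3\eps\qquad\text{or}\qquad p\notin S_j.
\end{equation}
The point $z_j:=(z-r)(-s)^j$ lies between $0$ and $m_{j+1}$, and $\phi_j(z_j)=z$. We show that
\begin{equation}\label{eq:barrier}
j<n\qquad\text{and}\qquad p\le z_j\le e_n-3\eps.
\end{equation}

If $m_j<0$, then both alternatives in \eqref{eq:either} give $p<m_j+3\eps$. Hence $m_n<m_j$ and $j\le n-2$. In this case $z_j>0\ge p$, and $z_j+3\eps<e_n$ by the last inequality in \eqref{eq:eps}.

If $m_j>0$, then $m_j>3\eps$, so $p\notin S_j$. Hence $m_n<p<m_{j+1}<z_j<0$. This gives $j<n$, and $z_j<e_n-3\eps$ because $e_n>3\eps$ by \eqref{eq:eps}. So \eqref{eq:barrier} holds in both cases.

By \eqref{eq:barrier}, we have $z_j\in[p,m_b-3\eps]$ and $2m_n-z_j\in[m_{n+2}+3\eps,m_n]$. Thus $W$ contains one of these two points. By \eqref{eq:mirror}, $\phi_j$ equals $z$ at both of them, which contradicts Lemma~\ref{lem:sym}.
\end{proof}

\section{Counting levels under a homeomorphism}\label{sec:homeo}

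Let $s$, $\tilde s$ and $h$ be as in Theorem~\ref{thm:levels}.

\begin{proposition}\label{prop:count}
There is a constant $C$ such that for all $a,b\ge1$ of opposite parity and every continuous injection $\alpha:J_{a,b}\to X_s$ with $\pi_0\circ\alpha=\phi$, the arc $B:=h(\alpha(J_{a,b}))$ satisfies
$$
\Lambda(B)\ge\frac{a+b}{2}-C.
$$
\end{proposition}

\begin{proof}
By uniform continuity of $h^{-1}$, there is $k$ such that for $x,y\in X_s$,
\begin{equation}\label{eq:k}
\pi_k(h(x))=\pi_k(h(y))\quad\Longrightarrow\quad|\pi_0(x)-\pi_0(y)|<\eps.
\end{equation}
Take $K$ from Lemma~\ref{lem:length}(b). Choose $C$ so large that, whenever $a+b>2C$, Lemma~\ref{lem:cut} applies and $|J_{a,b}|>K(1+\tilde s^k)$. We use induction on $a+b$. There is nothing to prove if $a+b\le2C$, so let $a+b>2C$ and write $J:=J_{a,b}$.

The arc $\alpha(J)$ has length $|J|$, so $\ell(B)>\tilde s^k$. Hence $\pi_k|_B$ is not injective. By Lemma~\ref{lem:arcs}(a), the highest level $n$ in the interior of $B$ satisfies $n>k$, and $\pi_n|_B$ is injective. Thus $\psi:=\pi_n\circ h\circ\alpha$ is a homeomorphism from $J$ onto an interval with $c$ in its interior. Put $p:=\psi^{-1}(c)$. Then $h(\alpha(p))$ is the only point of level $n$ in $B$.

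Let $W$ be the preimage under $\psi$ of the largest subinterval of $\psi(J)$ with midpoint $c$. It contains an endpoint of $J$. For $t\in W$ define $\tau(t):=\psi^{-1}(1-\psi(t))$. The points $h(\alpha(t))$ and $h(\alpha(\tau(t)))$ have the same image under $\pi_{n-1}$, and hence under $\pi_k$. By \eqref{eq:k}, $W$ is $\eps$-symmetric with center $p$.

Lemma~\ref{lem:cut} now provides $J'\in\{J_{a-2,b},J_{a,b-2}\}$ and a copy $\iota(J')\subset J$ that does not have $p$ in its interior. The induction hypothesis applies to $\alpha\circ\iota:J'\to X_s$. The corresponding arc $B':=h(\alpha(\iota(J')))$ is a subarc of $B$ with no interior point of level $n$. Therefore
$$
\Lambda(B)\ge\Lambda(B')+1\ge\frac{a+b-2}{2}-C+1=\frac{a+b}{2}-C.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
Let $G_n:=\gamma(J_{n+1,n})$. Its arc-length is at most $|m_{n+1}-m_n|=\frac{s-1}{2}s^n\le s^n$. Proposition~\ref{prop:count} with $\alpha=\gamma|_{J_{n+1,n}}$ gives $\Lambda(h(G_n))\ge n-C$.
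\end{proof}

\section{The Core Ingram Conjecture}\label{sec:CIC}

To deal with slopes $s\le\sqrt2$ we quote three standard facts. Write $Y_s:=\varprojlim([0,1],T_s)$.
\begin{enumerate}
\item For $\sqrt2<s\le2$, the continuum $X_s$ is indecomposable; see \cite{BaMa,Ing}. In particular it has no cut points.
\item For $1<s<2$, the space $Y_s$ is a compactification of a ray with endpoint $\bar0$, and the remainder is $X_s$ (Bennett's theorem; see \cite{Ing}). Also $Y_2=X_2$.
\item For $1<s\le\sqrt2$, the map $T_s^2$ on $[r,c_1]$ is affinely conjugate to $T_{s^2}$ on $[0,s^2/2]$, and $X_s$ is homeomorphic to two copies of $Y_{s^2}$ joined at $\bar0$; see \cite[Lemma~2.1]{BBS} and its proof.
\end{enumerate}
In (3), $T_s$ sends the critical point of $T_s^2|_{[r,c_1]}$ to $c$. So non-recurrence passes from $T_s$ to $T_{s^2}$.

\begin{proof}[Proof of Theorem~\ref{CIC}]
Suppose that $1<s<\tilde s\le2$ and that $h:X_s\to X_{\tilde s}$ is a homeomorphism.

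\textbf{Case I:} $s>\sqrt2$. Theorem~\ref{thm:levels} and Lemma~\ref{lem:length} give
$$
n-C\le\Lambda(h(G_n))\le\log_{\tilde s}\bigl(1+K(1+s^n)\bigr)+2+1/\tilde\delta
$$
for all $n$. Dividing by $n$ and letting $n\to\infty$, we get $1\le\log s/\log\tilde s$. This contradicts $s<\tilde s$.

\textbf{Case II:} $s\le\sqrt2$. By (1)--(3), $X_{\sqrt2}$ has exactly one cut point. For $1<u<\sqrt2$, the space $X_u$ is a compactification of a line whose two ends accumulate on disjoint copies of $X_{u^2}$. Its cut points are exactly the points of this line.

In particular $X_s$ has a cut point, so $\tilde s\le\sqrt2$ by (1). Then $s<\sqrt2$, so $X_s$ has infinitely many cut points, and therefore $\tilde s<\sqrt2$. Removing the cut points from both spaces and taking components, we see that $X_{s^2}$ and $X_{\tilde s^2}$ are homeomorphic. The pair $s^2<\tilde s^2$ again satisfies the hypotheses of the theorem. After finitely many such steps we are in Case I.
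\end{proof}

\end{document}
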